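\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dv}{{\rm div\,}}

\begin{document}

\title[Gaussian bounds for form-bounded drifts]{A short proof of the Gaussian heat kernel bounds for form-bounded drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinzebulatov and Sem\"enov proved the following bounds on the heat kernel of $-\nabla\cdot a\cdot\nabla+b\cdot\nabla$, where $a$ is measurable and uniformly elliptic and $b$ is form-bounded:

(1) a Gaussian lower bound if $\dv b\geq0$ and the form-bound is subcritical;

(2) a Gaussian upper bound if the positive part of $\dv b$ has small Kato norm;

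(3) both bounds if $|\dv b|$ has small Kato norm;

(4) a priori versions of (2) and (3) for multiplicatively form-bounded $b$.

We give one short proof of all four results, including the construction of the semigroup. It rests on a weighted $L^q$ estimate of the heat kernel by its own mass. It needs no entropy or moment bounds, Moser iteration, auxiliary operators or perturbation series.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent\textbf{1.~}We study the heat kernel $u(t,x,y)$ of the operator
\[
\Lambda=-\nabla\cdot a\cdot\nabla+b\cdot\nabla\quad\text{on }\R^d,\quad d\geq3.
\]
The matrix $a$ is measurable and symmetric, with
\begin{equation}
\tag{$H_{\sigma,\xi}$}
0<\sigma I\leq a(x)\leq\xi I\quad\text{for a.e. }x.
\end{equation}
For bounded $b$, Gaussian bounds on $u$ go back to Nash \cite{N} and Aronson \cite{A}. If $b$ has critical singularities, then either bound may fail. Kinzebulatov and Sem\"enov \cite{KS} showed that the sign and the size of $\dv b$ determine conditions under which each of them survives. Our purpose is to prove their theorems in a simpler way.

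All functions are real, $\langle f\rangle:=\int_{\R^d}f\,dx$, and
\[
k_\mu(t,x):=(4\pi\mu t)^{-\frac d2}e^{-\frac{|x|^2}{4\mu t}}.
\]

\begin{definition*}
Let $\delta,\nu>0$. We write $b\in\mathbf F_\delta$ (form-bounded fields) if $|b|\in L^2_\loc$ and, for some $c(\delta)\geq0$,
\[
\|bf\|_2^2\leq\delta\|\nabla f\|_2^2+c(\delta)\|f\|_2^2,\qquad f\in C_c^\infty.
\]
We write $b\in\mathbf{MF}_\delta$ (the multiplicative class) if $|b|\in L^1_\loc$ and, for some $c(\delta)\geq0$,
\[
|\langle bf^2\rangle|\leq\delta\big(\|\nabla f\|_2^2+c(\delta)\|f\|_2^2\big)^{\frac12}\|f\|_2,\qquad f\in C_c^\infty.
\]
We write $V\in\mathbf K^d_\nu$ (the Kato class) if $V\in L^1_\loc$ and $\|(\lambda(\nu)-\Delta)^{-1}|V|\|_\infty\leq\nu$ for some $\lambda(\nu)\geq0$.
\end{definition*}

By the Cauchy--Schwarz inequality, $\mathbf F_\delta\subset\mathbf{MF}_{\sqrt\delta}$, with $c(\delta)$ replaced by $c(\delta)/\delta$.

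\medskip

\noindent\textbf{2.~}We use the same approximation as \cite{KS}:
\[
a_{\varepsilon_1}:=e^{\varepsilon_1\Delta}a,\qquad b_\varepsilon:=e^{\varepsilon\Delta}b,\qquad
\Lambda_{\varepsilon_1,\varepsilon}:=-\nabla\cdot a_{\varepsilon_1}\cdot\nabla+b_\varepsilon\cdot\nabla.
\]
An \emph{a priori} bound is a bound on the heat kernel of $\Lambda_{\varepsilon_1,\varepsilon}$ with constants independent of $\varepsilon_1,\varepsilon$. An \emph{a posteriori} bound concerns the limit. We say that \emph{$e^{-t\Lambda}$ exists in $L^p$} if the following hold.
\begin{itemize}
\item The strong limit $e^{-t\Lambda}:=\lim_{\varepsilon\downarrow0}\lim_{\varepsilon_1\downarrow0}e^{-t\Lambda_{\varepsilon_1,\varepsilon}}$ exists in $L^p$, locally uniformly in $t\geq0$.
\item It is a quasi contraction $C_0$ semigroup which preserves positivity and contracts the $L^\infty$ norm. For $t>0$ it has an integral kernel $u(t,x,y)$.
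\item For $f\in C_c^\infty$, the function $e^{-t\Lambda}f$ is a weak solution of $(\partial_t-\nabla\cdot a\cdot\nabla+b\cdot\nabla)F=0$.
\end{itemize}

\medskip

\noindent\textbf{3.~}The bounds in question are, for all $t>0$ and a.e.\ $x,y$,
\begin{align}
u(t,x,y)&\geq c_1e^{-c_0t}k_{c_2}(t,x-y),\tag{LGB}\label{LGB}\\
u(t,x,y)&\leq c_3e^{c_5t}k_{c_4}(t,x-y).\tag{UGB}\label{UGB}
\end{align}
In the three theorems below, $c_1,\dots,c_4>0$ depend only on $d,\sigma,\xi,\delta$. The constants $c_0,c_5$ are at most $C(d,\sigma,\xi,\delta)(c(\delta)+\lambda(\nu))$, where $\lambda(\nu)$ is absent in Theorem \ref{thm1}. In particular, they vanish if $c(\delta)=\lambda(\nu)=0$. Inequalities for $\dv b$ are understood in the sense of distributions.

\begin{theorem}[Lower bound]
\label{thm1}
Let $b\in\mathbf F_\delta$ with $0<\delta<4\sigma^2$, and let $\dv b\geq0$. Then $e^{-t\Lambda}$ exists in $L^p$ for every $p\in\,]\frac{2}{2-\sqrt\delta/\sigma},\infty[$, and its kernel satisfies \eqref{LGB}.
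\end{theorem}

\begin{theorem}[Upper bound]
\label{thm2}
For every $\delta>0$ there is $\nu_0=\nu_0(d,\sigma,\xi,\delta)>0$ with the following property. Suppose that $\dv b\leq V$, where $0\leq V\in\mathbf K^d_\nu$ and $\nu\leq\nu_0$.

{\rm(A)} If $b\in\mathbf F_\delta$, then $e^{-t\Lambda}$ exists in $L^2$, and its kernel satisfies \eqref{UGB}.

{\rm(B)} If $b\in\mathbf{MF}_\delta$, then \eqref{UGB} holds a priori.
\end{theorem}

\begin{theorem}[Two-sided bound]
\label{thm3}
If in Theorem \ref{thm2} also $\dv b\geq-V$, then in both {\rm(A)} and {\rm(B)} the bound \eqref{LGB} holds along with \eqref{UGB}.
\end{theorem}

\begin{remark*}
These statements contain Theorems 1, 2A, 2B, 3A and 3B of \cite{KS}: take $V=(\dv b)_+$ or $V=|\dv b|$. The conditions imposed on $(\dv b)_-$ in Theorems 2A and 2B there are not needed.
\end{remark*}

\medskip

\noindent\textbf{4.~Existing results. }Earlier results are due to Liskevich and Zhang \cite{LZ} for $a=I$, and to Sem\"enov \cite{S} for $\dv b=0$. Divergence-free drifts in ${\rm BMO}^{-1}$ are treated in \cite{QX,FZ}. In the generality above, the only proofs we know are those of \cite{KS}. They proceed as follows.

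a) Theorem 1 there uses an $L^p\to L^\infty$ estimate, Nash's entropy and moment bounds, the $G$-bounds for $\Lambda$ and for an auxiliary operator, and a chaining argument in space. The convergence of the semigroups is quoted from \cite{KS2}.

b) Theorems 2A and 2B use Moser's iteration for a second auxiliary operator, followed by Duhamel's formula.

c) Theorems 3A and 3B use further auxiliary operators and an inequality derived from the Lie--Trotter formula. Theorem 3B also needs a separate $G$-bound with a special regularization.

\medskip

\noindent\textbf{5.~On the proof of Theorem \ref{thm1}. }The kernel has mass $1$ in $y$. Its mass in $x$,
\[
m(t,y):=\langle u(t,\cdot,y)\rangle,
\]
need not be uniformly bounded. Instead of modifying the operator to control $m$, we let $m$ appear in the estimates. Lemma \ref{lem2} bounds an exponentially weighted $L^q$ norm of the kernel, in either variable, by the largest mass up to time $t$. If $\dv b\geq0$, then $m$ is nondecreasing in $t$. So the kernel divided by its mass can neither concentrate nor escape to infinity, and this is all that Nash's $G$-bound requires.

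Several ingredients are classical. The exponential weights are due to Davies \cite{D}. Absorbing a power of a supremum is the device behind the Coulhon--Raynaud extrapolation lemma (see \cite[Appendix A]{KS}). The passage from $L^1$ bounds to weighted kernel bounds is in the spirit of Milman and Sem\"enov \cite{MS}. The $G$-bound is Nash's \cite{N}, in the level set form of Fabes and Stroock \cite{FS}, and moving the centre of the Gaussian follows Norris \cite{No}. For divergence-free drifts, Feng and Zhao \cite{FZ} use these last two arguments, together with an inequality similar to Lemma \ref{lem3}. The energy method of Section \ref{s:limit} is adapted from \cite{KS,KS2}. What we have not seen elsewhere is the one-step proof of Lemma \ref{lem2} and the reduction of all three theorems to the behaviour of $m$.

\medskip

\noindent\textbf{6.~On the proofs of Theorems \ref{thm2} and \ref{thm3}. }Lemma \ref{lem2} immediately bounds $u$ by a Gaussian times $M:=\sup_{s\leq t}m(s,y)$. The Kato condition then gives $M\leq1+\frac14M$, which yields Theorem \ref{thm2}. Under the assumptions of Theorem \ref{thm3} it also gives $m\geq\frac12M$, so the proof of Theorem \ref{thm1} applies unchanged.

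\section{Preliminaries}

\subsection{Regular coefficients}
Call $a$ and $b$ \emph{regular} if they are bounded together with all their derivatives. In this case the classical theory \cite[Ch.\,1, 2, 9]{F} provides a smooth kernel $u>0$ with the reproduction property and with $\langle u(t,x,\cdot)\rangle=1$. The functions $u(t,\cdot,y)$ and $u(t,x,\cdot)$ are the fundamental solutions of $\partial_t+\Lambda$ and $\partial_t+\Lambda^*$, where $\Lambda^*w=-\nabla\cdot(a\cdot\nabla w+bw)$. Moreover,
\begin{equation}
\label{qual}
|\nabla_x^ju|+|\nabla_y^ju|\leq C't^{-\frac j2}k_{\mu'}(t,x-y),\qquad 0<t\leq T,\quad j=0,1,2,
\end{equation}
where $C',\mu'$ depend on $T$ and on the smoothness of the coefficients. We use \eqref{qual} only to differentiate under the integral sign, to integrate by parts, and to know that certain suprema are finite.

Put $M(t,y):=\sup_{0<s\leq t}m(s,y)$. Integrating the equation for $u(t,\cdot,y)$ gives
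\begin{equation}
\label{mass}
m(t,y)=1+\int_0^t\langle u(s,\cdot,y)\,\dv b\rangle\,ds.
\end{equation}
In particular, $M\geq1$.

\subsection{Conditions on the drift}
For $\lambda\geq0$ write $[v]^2:=\|\nabla v\|_2^2+\lambda\|v\|_2^2$. We consider the following conditions on a regular $b$, for all $v\in W^{1,2}$, with constants $\beta>0$ and $0<\kappa<4\sigma$:
\begin{align}
|\langle bv^2\rangle|&\leq\beta\,[v]\,\|v\|_2,\tag{B1}\label{B1}\\
\langle v^2\,\dv b\rangle&\leq\kappa\,[v]^2,\tag{B2}\label{B2}\\
\langle v^2\,|\dv b|\rangle&\leq\kappa\,[v]^2.\tag{B3}\label{B3}
\end{align}
Clearly \eqref{B3} implies \eqref{B2}. The conditions are invariant under translations and remain true if $\lambda$ is increased. The coefficients $a(Rx)$, $Rb(Rx)$ satisfy them with $\lambda R^2$ in place of $\lambda$, and have the heat kernel $R^du(R^2t,Rx,Ry)$.

\begin{definition*}
An exponent $p\in\,]1,\infty[$ is \emph{admissible} if $\kappa p'<4\sigma$, where $p'=\frac p{p-1}$. Once an admissible $p$ is fixed, a constant is \emph{generic} if it is determined by $d,\sigma,\xi,\beta,\kappa,p$. The letters $c,C$ denote positive generic constants. They do not depend on $\lambda$.
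\end{definition*}

\subsection{Mollification}
\label{s:moll}
Let $b\in\mathbf{MF}_\delta$. By polarization, $|\langle bfg\rangle|\leq{\rm const}\,\|f\|_{W^{1,2}}\|g\|_{W^{1,2}}$ for $f,g\in C_c^\infty$. Taking for $g$ the translates of a cutoff function, we see that $b$ is bounded in $W^{-1,2}$ on unit balls, uniformly in the centre. Hence $b$ is tempered and $b_\varepsilon$ is regular. The matrix $a_{\varepsilon_1}$ is regular and satisfies $(H_{\sigma,\xi})$.

The operator $e^{\varepsilon\Delta}$ averages translates, and each of the classes $\mathbf F_\delta$, $\mathbf{MF}_\delta$, $\mathbf K^d_\nu$ is defined by a bound on a translation invariant seminorm. So $e^{\varepsilon\Delta}$ preserves these classes, with the same constants. It also preserves inequalities between distributions and commutes with ${\rm div}$.

\section{Proof of Theorem \ref{thm1}}

In Sections \ref{s:int}--\ref{s:apriori} the coefficients are regular, \eqref{B1} and \eqref{B2} hold, and $p$ is admissible. The hypotheses of Theorem \ref{thm1} enter only in Section \ref{s:end}.

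\subsection{Weighted integral bound}
\label{s:int}
Fix $o\in\R^d$. We treat both variables of the kernel at once: $(w(t),q)$ denotes either of the pairs
\[
\big(u(t,\cdot,o),\,p\big),\qquad\big(u(t,o,\cdot),\,p'\big).
\]
Put $M_w(t):=\sup_{0<s\leq t}\langle w(s)\rangle$. This equals $M(t,o)$ for the first pair and $1$ for the second.

\begin{lemma}
\label{lem1}
Let $\alpha\in\R^d$ and $v:=(e^{\alpha\cdot x}w)^{q/2}$. Then, for $0<s<t$,
\[
\|v(t)\|_2^2+c\int_s^t\|\nabla v\|_2^2\,d\tau\leq e^{C(|\alpha|^2+\lambda)(t-s)}\|v(s)\|_2^2.
\]
Also, $\|e^{-t\Lambda}\|_{p\to p}\leq e^{C\lambda t}$.
\end{lemma}

\begin{proof}
Put $\varphi:=e^{-\gamma\cdot x}v^{2/p}$ and $\psi:=e^{\gamma\cdot x}v^{2/p'}$, where $\gamma=\alpha$ for the first pair and $\gamma=-\alpha$ for the second. Then $\varphi=w$ in the first case and $\psi=w$ in the second. In both cases $\frac d{dt}\|v\|_2^2=-q\langle\psi\Lambda\varphi\rangle$. Since $\varphi\psi=v^2$, integration by parts gives
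\begin{align*}
\langle\psi\Lambda\varphi\rangle
&=\big\langle(\tfrac2p\nabla v-\gamma v)\cdot a\cdot(\tfrac2{p'}\nabla v+\gamma v)\big\rangle-\tfrac1p\langle v^2\dv b\rangle-\gamma\cdot\langle bv^2\rangle\\
&\geq\tfrac1p\big(\tfrac{4\sigma}{p'}-\kappa\big)\|\nabla v\|_2^2-(2\xi+\beta)|\alpha|\,[v]\,\|v\|_2-(\xi|\alpha|^2+\kappa\lambda)\|v\|_2^2\\
&\geq c\|\nabla v\|_2^2-C(|\alpha|^2+\lambda)\|v\|_2^2.
\end{align*}
Gronwall's lemma gives the first assertion. For the second, apply the same computation with $\alpha=0$ and $q=p$ to $w=e^{-t\Lambda}f$, where $0\leq f\in C_c^\infty$.
\end{proof}

\begin{lemma}
\label{lem2}
For all $t>0$ and $L\geq0$,
\[
\big\|e^{L|\cdot-o|}w(t)\big\|_q\leq C\,M_w(t)\,t^{-\frac d{2q'}}\,e^{C(L^2+\lambda)t}.
\]
\end{lemma}

\begin{proof}
We may take $o=0$. Put
\[
n:=\frac d{2q'},\qquad q_*:=\frac{qd}{d-2},\qquad r:=\frac{d(q-1)}{d(q-1)+2}\in\,]0,1[.
\]
Then
\[
\frac1q=(1-r)+\frac r{q_*},\qquad n+\frac1q=\frac nr.
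\]
Fix $T>0$ and $\zeta\in\R^d$. Let $K$ denote any quantity of the form $Ce^{C(|\zeta|^2+\lambda T)}$, and set
\[
N:=\sup_{0<t\leq T}t^{n}\big\|e^{\zeta\cdot x/\sqrt t}\,w(t)\big\|_q.
\]
By \eqref{qual}, $N<\infty$.

Fix $t\leq T$, and put $\alpha:=\zeta/\sqrt t$ and $v:=(e^{\alpha\cdot x/r}w)^{q/2}$. The point is that $\alpha/r=\zeta/\sqrt{r^2t}$. So the definition of $N$, used at time $r^2t$, gives $\|v(r^2t)\|_2^2\leq CN^qt^{-nq}$. By Lemma \ref{lem1} there is $s\in[r^2t,t]$ such that $\|\nabla v(s)\|_2^2\leq KN^qt^{-nq-1}$. By the Sobolev inequality,
\[
\big\|e^{\alpha\cdot x/r}w(s)\big\|_{q_*}=\|v(s)\|_{\frac{2d}{d-2}}^{2/q}\leq KNt^{-n/r}.
\]
Now Lemma \ref{lem1} and H\"older's inequality give
\[
\|e^{\alpha\cdot x}w(t)\|_q\leq K\|e^{\alpha\cdot x}w(s)\|_q
\leq K\|w(s)\|_1^{1-r}\big\|e^{\alpha\cdot x/r}w(s)\big\|_{q_*}^r
\leq KM_w(T)^{1-r}N^rt^{-n}.
\]
Thus $N\leq KM_w(T)^{1-r}N^r$, and so $N\leq KM_w(T)$.

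Finally, let $\zeta$ run over the vectors $\pm L\sqrt{dT}\,e_i$, take $t=T$, and use $e^{L|x|}\leq\sum_{i,\pm}e^{\pm\sqrt d\,Lx_i}$.
\end{proof}

\subsection{$G$-bound}
In this subsection we also assume \eqref{B3}, and we take $\lambda=1$. Let $\Gamma_z(x):=(2\pi)^{-d/2}e^{-|x-z|^2/2}$. For smooth $h$, bounded together with $\nabla h$, the Gaussian Poincar\'e inequality states that
\begin{equation}
\label{poinc}
\big\langle\Gamma_z(h-\langle\Gamma_zh\rangle)^2\big\rangle\leq\langle\Gamma_z|\nabla h|^2\rangle.
\end{equation}

\begin{lemma}
\label{lem3}
For such $h$ and all $z\in\R^d$, we have $|\langle\Gamma_z\,b\cdot\nabla h\rangle|\leq C\langle\Gamma_z|\nabla h|^2\rangle^{\frac12}$.
\end{lemma}

For form-bounded $b$ this is just the Cauchy--Schwarz inequality. The following proof also covers the class $\mathbf{MF}_\delta$.

\begin{proof}
We may assume that $z=0$ and $\langle\Gamma_0h\rangle=0$. Put $\phi:=\sqrt{\Gamma_0}$. Integrating by parts and polarizing \eqref{B1} and \eqref{B3}, we get
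\[
|\langle\Gamma_0\,b\cdot\nabla h\rangle|=\Big|\sum_i\langle b_i\,(x_i\phi)(\phi h)\rangle-\langle(\dv b)\,\phi\,(\phi h)\rangle\Big|\leq C[\phi h].
\]
Since $-\Delta\phi\leq\frac d2\phi$, inequality \eqref{poinc} gives
\[
[\phi h]^2=\langle\Gamma_0|\nabla h|^2\rangle+\langle h^2\phi\,(1-\Delta)\phi\rangle\leq(2+\tfrac d2)\langle\Gamma_0|\nabla h|^2\rangle.\qedhere
\]
\end{proof}

\begin{proposition}
\label{propG}
Suppose that $\langle w(t)\rangle\geq\frac12M_w(t)$ for $t\in[\frac18,\frac14]$. Then
\[
\langle\Gamma_z\log w(\tfrac12)\rangle\geq-C(1+|z-o|^2),\qquad z\in\R^d.
\]
\end{proposition}

\begin{proof}
We may take $o=0$.

1.~Let $t\in[\frac18,\frac14]$. By Lemma \ref{lem2}, the probability density $P:=w(t)/\langle w(t)\rangle$ satisfies $\|e^{|x|}P\|_q\leq C$. By H\"older's inequality, it has mass at most $\frac14$ outside a ball $B=B(0,R)$ of generic radius. Put $\eta:=(4|B|)^{-1}$ and $S_t:=\{x\in B:P(x)\geq\eta\}$. Then
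\[
\tfrac12\leq\langle P\mathbf 1_{S_t}\rangle\leq C|S_t|^{1/q'}.
\]
Since also $\langle w(t)\rangle\geq\frac12$, we obtain
\begin{equation}
\label{level}
\langle\Gamma_0\mathbf 1_{S_t}\rangle\geq c,\qquad w(t)\geq\eta/2\ \text{ on }S_t.
\end{equation}

2.~Let $\theta>0$ and $h:=\log(w+\theta)$. The equation for $w$ gives
\[
\partial_th\geq\nabla\cdot a\cdot\nabla h+\sigma|\nabla h|^2\mp b\cdot\nabla h-|\dv b|,
\]
with the upper sign for the first pair and the lower sign for the second. Let $z(t):=0$ on $[\frac18,\frac14]$ and $z(t):=(4t-1)z$ on $[\frac14,\frac12]$. Put
\[
G(t):=\langle\Gamma_{z(t)}h(t)\rangle,\qquad D(t):=\langle\Gamma_{z(t)}|\nabla h(t)|^2\rangle.
\]
We have $|\langle\nabla\Gamma_{z(t)}\cdot a\cdot\nabla h\rangle|\leq\xi\sqrt{dD}$. Also $\langle\Gamma_{z(t)}|\dv b|\rangle\leq C$ by \eqref{B3}. Together with Lemma \ref{lem3}, this gives
\begin{equation}
\label{Gprime}
G'=\langle\Gamma_{z(t)}(\partial_th+\dot z\cdot\nabla h)\rangle\geq\sigma D-(C+|\dot z|)\sqrt D-C\geq\tfrac\sigma2D-C(1+|\dot z|^2).
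\end{equation}

3.~Put $Y:=\log(\eta/2)-G$. On $[\frac18,\frac14]$ we have $D\geq cY_+^2$ by \eqref{poinc} and \eqref{level}. So there \eqref{Gprime} gives
\[
Y'\leq C-cY_+^2.
\]
The function $\sqrt{C/c}+\frac1{c(t-1/8)}$ is a strict supersolution of this inequality and is infinite at $t=\frac18$. Hence $Y(\frac14)\leq\sqrt{C/c}+8/c$, which is a generic lower bound on $G(\frac14)$.

Integrating \eqref{Gprime} over $[\frac14,\frac12]$, we get $G(\frac12)\geq-C(1+|z|^2)$. Let $\theta\downarrow0$.
\end{proof}

\subsection{A priori lower bound}
\label{s:apriori}

\begin{proposition}
\label{propL}
Assume \eqref{B1} and \eqref{B3}, and suppose that
\begin{equation}
\label{mM}
m(t,y)\geq\tfrac12M(t,y)\qquad\text{for all $y$, whenever }\lambda t\leq1.
\end{equation}
Then \eqref{LGB} holds with generic $c_1,c_2$ and with $c_0=C\lambda$.
\end{proposition}

\begin{proof}
First let $\lambda\leq1$, so that we may take $\lambda=1$. Proposition \ref{propG} applies to $u(t,\cdot,y)$ by \eqref{mM}, and to $u(t,x,\cdot)$ because the latter has mass $1$. By the reproduction property, the bound $\Gamma_y\leq1$ and Jensen's inequality,
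\[
\log u(1,x,y)\geq\langle\Gamma_y\log u(\tfrac12,x,\cdot)\rangle+\langle\Gamma_y\log u(\tfrac12,\cdot,y)\rangle\geq-C(1+|x-y|^2).
\]
For general $\lambda$, scaling with $R=\sqrt t$ turns this into $u(t,x,y)\geq c_1k_{c_2}(t,x-y)$ for $\lambda t\leq1$. We may assume $c_1\leq1$. For arbitrary $t$, divide $[0,t]$ into $\lfloor\lambda t\rfloor+1$ equal parts. The reproduction properties of $u$ and $k_{c_2}$ give $u(t,x,y)\geq c_1^{\lambda t+1}k_{c_2}(t,x-y)$.
\end{proof}

\subsection{Convergence of the semigroups}
\label{s:limit}

\begin{proposition}
\label{propC}
Let $a$ satisfy $(H_{\sigma,\xi})$ and let $b\in\mathbf F_\delta$. Suppose that all $b_\varepsilon$ satisfy \eqref{B1} and \eqref{B2} with the same constants. Then $e^{-t\Lambda}$ exists in $L^p$ for every admissible $p$. If \eqref{LGB} or \eqref{UGB} holds a priori, then it holds for the kernel of $e^{-t\Lambda}$.
\end{proposition}

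\begin{proof}
Fix $T>0$ and $f\in C_c^\infty$. Put $F_{\varepsilon_1,\varepsilon}(t):=e^{-t\Lambda_{\varepsilon_1,\varepsilon}}f$ and $\rho(x):=e^{-|x|}$. In this proof $C$ may also depend on $T,f,\lambda,\delta,c(\delta)$, but not on $\varepsilon_1,\varepsilon$.

1.~Apply Lemma \ref{lem2} to the second pair, with $L=1+t^{-1/2}$. By H\"older's inequality, the kernel $u$ of $\Lambda_{\varepsilon_1,\varepsilon}$ satisfies $\langle e^{|\cdot-x|}u(t,x,\cdot)\rangle\leq C$ for $t\leq T$. Since $|f|\leq C\rho$, we get
\begin{equation}
\label{dom}
|F_{\varepsilon_1,\varepsilon}(t)|\leq C\rho,\qquad0\leq t\leq T.
\end{equation}
As $\rho\in W^{1,2}$, we have $\|b_\varepsilon\rho\|_2\leq C$. So for $F=F_{\varepsilon_1,\varepsilon}$,
\[
\tfrac12\tfrac d{dt}\|F\|_2^2+\sigma\|\nabla F\|_2^2\leq\|b_\varepsilon F\|_2\|\nabla F\|_2\leq C\|\nabla F\|_2,
\]
and therefore
\begin{equation}
\label{grad}
\int_0^T\|\nabla F_{\varepsilon_1,\varepsilon}\|_2^2\,dt\leq C.
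\end{equation}

2.~Fix $\varepsilon$. Since $b_\varepsilon$ is bounded, Lions' theorem \cite[Theorem 10.9]{B} gives a weak solution $F_\varepsilon\in C([0,T],L^2)\cap L^2(0,T;W^{1,2})$ of the equation with coefficients $a,b_\varepsilon$ and initial value $f$. We have
\[
(\partial_t+\Lambda_{\varepsilon_1,\varepsilon})(F_{\varepsilon_1,\varepsilon}-F_\varepsilon)=\nabla\cdot(a_{\varepsilon_1}-a)\cdot\nabla F_\varepsilon.
\]
By the $L^2$ energy estimate and dominated convergence,
\[
\sup_{t\leq T}\|F_{\varepsilon_1,\varepsilon}-F_\varepsilon\|_2^2\leq C_\varepsilon\int_0^T\|(a_{\varepsilon_1}-a)\cdot\nabla F_\varepsilon\|_2^2\,dt\to0\qquad(\varepsilon_1\downarrow0).
\]

3.~The difference $g:=F_{\varepsilon_1,\varepsilon}-F_{\varepsilon_1,\varepsilon'}$ satisfies
\[
(\partial_t+\Lambda_{\varepsilon_1,\varepsilon})g=(b_{\varepsilon'}-b_\varepsilon)\cdot\nabla F_{\varepsilon_1,\varepsilon'},\qquad g(0)=0.
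\]
Put $\ell:=\max(p,2)$, which is admissible, and multiply by $|g|^{\ell-2}g$. The computation in Lemma \ref{lem1}, with $\alpha=0$ and $v=|g|^{\ell/2}$, gives $\langle|g|^{\ell-2}g\,\Lambda_{\varepsilon_1,\varepsilon}g\rangle\geq-C\|g\|_\ell^\ell$. By \eqref{dom}, $|g|^{\ell-1}\leq C\rho$. Hence \eqref{grad} and Gronwall's lemma give
\[
\sup_{t\leq T}\|g(t)\|_\ell^\ell\leq C\|(b_{\varepsilon'}-b_\varepsilon)\rho\|_2.
\]
The right-hand side does not involve $\varepsilon_1$, and it tends to $0$ as $\varepsilon,\varepsilon'\downarrow0$. Indeed, $b\in L^2(\rho^2dx)$, and translation by $z$ acts on this space strongly continuously, with norm at most $e^{|z|}$.

4.~By \eqref{dom}, the convergence in Steps 2 and 3 holds in $C([0,T],L^p)$ as well. By Lemma \ref{lem1}, $\|e^{-t\Lambda_{\varepsilon_1,\varepsilon}}\|_{p\to p}\leq e^{C\lambda t}$, so the convergence extends to all $f\in L^p$. The limit inherits this bound, the semigroup law, strong continuity, positivity and $L^\infty$-contractivity. For $f\in C_c^\infty$, \eqref{grad} lets us pass to the limit in the weak form of the equation.

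Lemma \ref{lem2} for the second pair, with $L=0$, bounds $\|e^{-t\Lambda_{\varepsilon_1,\varepsilon}}\|_{p\to\infty}$ uniformly in $\varepsilon_1,\varepsilon$. So $e^{-t\Lambda}$ is bounded from $L^p$ to $L^\infty$, and has an integral kernel by the Dunford--Pettis theorem. Kernel bounds pass to the limit when tested against $f_1(x)f_2(y)$ with $0\leq f_1,f_2\in C_c^\infty$.
\end{proof}

\subsection{A posteriori lower bound}
\label{s:end}
Let $b$ be as in Theorem \ref{thm1}, and put $\lambda:=c(\delta)/\delta$. By Section \ref{s:moll}, $\|b_\varepsilon v\|_2\leq\sqrt\delta\,[v]$ and $\dv b_\varepsilon\geq0$. So \eqref{B1} holds with $\beta=\sqrt\delta$. Moreover,
\[
\langle v^2|\dv b_\varepsilon|\rangle=-2\langle v\,b_\varepsilon\cdot\nabla v\rangle\leq2\sqrt\delta\,[v]^2,
\]
which is \eqref{B3} with $\kappa=2\sqrt\delta<4\sigma$. The admissible exponents are exactly the $p>\frac2{2-\sqrt\delta/\sigma}$.

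By \eqref{mass}, $m$ is nondecreasing in $t$, so $m=M$ and \eqref{mM} holds. Proposition \ref{propL}, with one admissible $p$ chosen in terms of $\sigma$ and $\delta$, gives \eqref{LGB} a priori. Proposition \ref{propC} completes the proof of Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}
\label{s:upper}

In case (A) put $\beta:=\sqrt\delta$ and $\lambda:=c(\delta)/\delta+\lambda(\nu)$. In case (B) put $\beta:=\delta$ and $\lambda:=c(\delta)+\lambda(\nu)$. By Section \ref{s:moll}, $b_\varepsilon$ satisfies \eqref{B1}, and
\[
\dv b_\varepsilon\leq V_\varepsilon:=e^{\varepsilon\Delta}V,\qquad(\lambda-\Delta)^{-1}V_\varepsilon\leq\nu.
\]
The Schur test with the test function $V_\varepsilon^{1/2}$ shows that $\|V_\varepsilon^{1/2}(\lambda-\Delta)^{-1}V_\varepsilon^{1/2}\|_{2\to2}\leq\nu$. Equivalently,
\begin{equation}
\label{kato}
\langle V_\varepsilon v^2\rangle\leq\nu[v]^2.
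\end{equation}
We require $\nu\leq\sigma$. Then \eqref{B2} holds with $\kappa=\sigma$, and we take $p=2$. With these choices, generic constants depend only on $d,\sigma,\xi,\delta$.

Let $u$ be the heat kernel of $\Lambda_{\varepsilon_1,\varepsilon}$. By the reproduction property and Lemma \ref{lem2},
\begin{align*}
e^{L|x-y|}u(2t,x,y)&\leq\big\|e^{L|\cdot-x|}u(t,x,\cdot)\big\|_2\,\big\|e^{L|\cdot-y|}u(t,\cdot,y)\big\|_2\\
&\leq CM(t,y)\,t^{-\frac d2}e^{C(L^2+\lambda)t}.
\end{align*}
Taking $L=|x-y|/(2Ct)$, we obtain a generic $\mu$ such that
\begin{equation}
\label{upM}
u(t,x,y)\leq CM(t,y)\,k_\mu(t,x-y),\qquad\lambda t\leq1.
\end{equation}
For these $t$,
\[
\int_0^t\langle V_\varepsilon\,k_\mu(s,\cdot-y)\rangle\,ds=\frac1\mu\int_0^{\mu t}e^{s\Delta}V_\varepsilon(y)\,ds\leq\frac{e^{\mu}}\mu\,\nu.
\]
Hence there is a generic $\nu_0\in\,]0,\sigma]$ such that, for $\nu\leq\nu_0$,
\begin{equation}
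\label{small}
\int_0^t\langle V_\varepsilon\,u(s,\cdot,y)\rangle\,ds\leq\tfrac14M(t,y),\qquad\lambda t\leq1.
\end{equation}
Now \eqref{mass} gives $M\leq1+\frac14M$. Since $M$ is finite by \eqref{qual}, we get $M\leq\frac43$ for $\lambda t\leq1$.

Thus \eqref{upM} is a Gaussian upper bound for $\lambda t\leq1$. Dividing $[0,t]$ into $\lfloor\lambda t\rfloor+1$ equal parts, we get $u(t,x,y)\leq C^{\lambda t+1}k_\mu(t,x-y)$ for all $t>0$. This is \eqref{UGB} a priori, which proves (B). Part (A) follows by Proposition \ref{propC}.\qed

\section{Proof of Theorem \ref{thm3}}

We keep the notation of Section \ref{s:upper}. Now $|\dv b_\varepsilon|\leq V_\varepsilon$, so \eqref{kato} gives \eqref{B3}. By \eqref{mass}, \eqref{small} and $M\leq\frac43$,
\[
m(t,y)\geq1-\tfrac14M(t,y)\geq\tfrac12M(t,y),\qquad\lambda t\leq1.
\]
So Proposition \ref{propL} gives \eqref{LGB} a priori, in both cases (A) and (B). In case (A) the bound passes to the limit by Proposition \ref{propC}.\qed

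\end{document}
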